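\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calc}{\mathcal C}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Topologically slice knots and Donaldson's theorem]{Topologically Slice Knots, Alexander Polynomials, and Donaldson's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden, Livingston, and Ruberman used Heegaard Floer homology to show that the smooth concordance group of topologically slice knots has infinite rank modulo the knots with trivial Alexander polynomial. We give a short proof that uses no Floer theory. The only smooth obstruction needed is Donaldson's diagonalization theorem.
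\end{abstract}

\maketitle

\section{Introduction}

The first knots known to be topologically but not smoothly slice came from two theorems. The first is Freedman's: a knot with trivial Alexander polynomial bounds a locally flat disk in $B^4$ \cite[Theorem 11.7B]{fq}. The second is Donaldson's: if the intersection form of a closed, oriented, smooth $4$--manifold is positive definite, then it is diagonalizable over $\Z$, whatever the fundamental group \cite{d}.

Write $\calc_T$ for the group of smooth concordance classes of topologically slice knots, and $\calc_\Delta$ for the subgroup generated by the knots to which Freedman's theorem applies. We show that the same two theorems, together with classical topology, are enough to prove the main result of Hedden, Livingston, and Ruberman~\cite{hlr}.

\begin{thm}\label{main}
The quotient $\calc_T/\calc_\Delta$ has a free abelian subgroup of infinite rank.
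\end{thm}

The proof in~\cite{hlr} uses Heegaard Floer correction terms. It estimates them from tensor products of knot Floer complexes and then analyzes the metabolizers of $(\Z/p^2\Z)^n$. The shortest earlier proof we know is that of Cochran and Horn~\cite{ch}. It also uses correction terms, and computes them from the rational surgery formula, the knot Floer complex of the Whitehead double of the trefoil, and an identification of Spin$^c$ structures. The formula of Ni and Wu~\cite{nw} shortens such calculations but rests on the same theory, as do the related results of~\cite{cha,hkl}. We know of no previous proof that avoids Floer homology.

The proof below involves no Floer groups, Spin$^c$ structures, or metabolizers. Its calculations are a change of $2\times2$ blocks in a Seifert matrix, a binary quadratic form, and an embedding of chains of vectors of square two. The knots are different from those of~\cite{hlr,ch}.

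\vskip.1in
\noindent{\bf Summary.} We first set up an obstruction, then construct the knots, and then evaluate the obstruction on them. Section~\ref{sectionfillings} collects facts about definite $4$--manifolds with boundary. Section~\ref{sectionobstruct} obtains the obstruction, which applies to knots whose $2$--fold branched covers bound definite manifolds of both signs. One lemma about lattices is left to the appendix.

Section~\ref{sectionknots} constructs a knot $K_p$ for each prime $p=8g+3$ with $g\ge1$. The main point is that the torus knot $T=T_{2,2g+1}$ can be changed into a knot $J$ with trivial Alexander polynomial by $3g$ left-handed twists, each along a circle linking the knot zero times or once. The knot $K_p$ is the difference of the $(2,p)$--cables of the topologically concordant knots $T$ and $T\cs -J$. Section~\ref{sectioncompute} finds the required definite manifolds and completes the proof.

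\vskip.1in
\noindent{\bf Sources.} As in~\cite{hlr}, we pass to $2$--fold branched covers and treat one prime at a time. The device of gluing a rational homology cobordism to its mirror image, used in Theorem~\ref{obstruction}, was applied to lens spaces by Aceto, Celoria, and Park~\cite{acp}; see also~\cite{al}. Lemma~\ref{twistfill} is a standard blow-up construction; compare~\cite{cgo,os}. The genus one case of Proposition~\ref{J} was suggested by Casson's use of linking tori to change framings~\cite{casson}. Differences of cables of topologically concordant knots appear in~\cite{hom}, and neighborhoods of cuspidal curves are treated as knot traces in~\cite{bl}. The rigidity of the chains in the appendix is well known; compare~\cite{lisca}.

\section{Positive fillings and twists}\label{sectionfillings}

Manifolds are compact, connected, oriented, and smooth. Concordances and slice disks are smooth unless stated otherwise. For a knot $L$, we write $L^r$ for its reverse, $-L$ for its reversed mirror image, and $X_n(L)$ for $B^4$ with an $n$--framed $2$--handle attached along $L$. Thus $\partial X_n(L)=S^3_n(L)$.

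The {\it lattice} $Q(X)$ of a $4$--manifold $X$ is $H_2(X)/\text{torsion}$ with its intersection form. The {\it standard} lattice is $\Z^N$ with the dot product, and $A_{n-1}$ is the orthogonal complement of $(1,\dots,1)$ in $\Z^n$. A {\it positive filling} of a rational homology sphere $Y$ is a $4$--manifold $X$ with $\partial X=Y$ and $Q(X)$ positive definite, rank zero being allowed. We use two elementary facts.
\begin{enumerate}
\item (Gluing) For a boundary connected sum, $Q(X_1\natural X_2)=Q(X_1)\oplus Q(X_2)$. If instead $X_1$ and $X_2$ are glued along a boundary component that is a rational homology sphere, then $Q(X_1)\oplus Q(X_2)$ has finite index in the lattice of the union.
\item (Determinants) If $\partial X$ is a rational homology sphere, then $\det Q(X)$ divides $|H_1(\partial X)|$.
\end{enumerate}
The first follows from the Mayer--Vietoris sequence. For the second, the cokernel of $H_2(X)\to H_2(X,\partial X)\cong H^2(X)$ injects into $H_1(\partial X)$ and surjects onto $Q(X)^*/Q(X)$.

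\begin{lemma}\label{complement}
Suppose that $X_n(L)$ is embedded, preserving orientation, in a closed simply connected $4$--manifold $M$. Let $\xi\in H_2(M)$ be the image of a generator of $H_2(X_n(L))$. Then $Z=M-\operatorname{int}X_n(L)$ has boundary $-S^3_n(L)$ and lattice $\xi^\perp$.
\end{lemma}

\begin{proof}
Excision and duality give $H_3(M,Z)\cong H^1(X_n(L))=0$ and $H_2(M,Z)\cong H^2(X_n(L))\cong\Z$. The map $H_2(M)\to H_2(M,Z)$ is intersection with $\xi$, so $H_2(Z)\cong\xi^\perp$.
\end{proof}

\begin{definition}
A {\it twist} on a knot $L$ inserts one full left-handed twist into the strands of $L$ that cross an embedded disk $D$. Equivalently, it is $+1$ surgery on $\partial D$. Its {\it weight} is $|\lk(\partial D,L)|$.
\end{definition}

A twist along a meridian of $L$ has weight $1$ and does not change $L$.

\begin{lemma}\label{twistfill}
Suppose that a sequence of twists of weights $\ell_1,\dots,\ell_N$ changes $L$ into a slice knot, and that $n=\sum\ell_i^2>0$. Then $-S^3_n(L)$ has a positive filling with lattice $(\ell_1,\dots,\ell_N)^\perp\subset\Z^N$.
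\end{lemma}

\begin{proof}
Suppose that a twist of weight $\ell$ along $D$ changes $L$ into $L'$. Attach a $+1$--framed $2$--handle to $X_m(L)$ along $\partial D$, and slide the strands of $L$ off it. This gives an embedding
$$X_m(L)\subset X_{m-\ell^2}(L')\cs\CP^2$$
that sends the generator of second homology to the generator plus $\pm\ell[\CP^1]$. The $0$--trace of a slice knot embeds in $S^4$, as the union of one hemisphere with a neighborhood of a slice disk in the other. Composing these embeddings places $X_n(L)$ in $\#^N\CP^2$ with $\xi=(\ell_1,\dots,\ell_N)$, after a choice of signs for the basis. Now apply Lemma~\ref{complement}.
\end{proof}

\section{Donaldson's theorem as a concordance obstruction}\label{sectionobstruct}

Let $\Sigma(K)$ be the $2$--fold branched cover of $K$. Its first homology has order $\det K=|\Delta_K(-1)|$. The $2$--fold cover of $S^3\times[0,1]$ branched along a concordance is a rational homology cobordism~\cite{cg}.

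Call $K$ {\it fillable} if both $\Sigma(K)$ and $-\Sigma(K)$ have positive fillings. Linear combinations of fillable knots are fillable, by boundary connected sum.

\begin{theorem}\label{obstruction}
Let $K$ and $K'$ be fillable knots, with $K\cs K'$ concordant to a knot $K''$. Suppose that $\det K$ is prime to $\det K'\cdot\det K''$. Then for every positive filling $X$ of $\Sigma(K)$, the lattice $Q(X)$ embeds in the standard lattice of the same rank.
\end{theorem}

\begin{proof}
Let $X'$ be a positive filling of $\Sigma(K')$, and let $W$ be a rational homology cobordism from $\Sigma(K\cs K')$ to $\Sigma(K'')$. Attaching $-W$ to a positive filling of $-\Sigma(K\cs K')$ gives a positive filling $X''$ of $-\Sigma(K'')$. The lattice of the closed manifold
$$(X\natural X')\cup W\cup X''$$
contains $P\oplus P'$ with finite index, where $P=Q(X)$ and $P'=Q(X')\oplus Q(X'')$. It is therefore positive definite, and by Donaldson's theorem it is $\Z^N$. The integers $d=\det P$ and $d'=\det P'$ divide $\det K$ and $\det K'\cdot\det K''$ respectively, so they are coprime.

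Let $\pi$ be the orthogonal projection onto $P\otimes\Q$, and let $e\in\Z^N$ be a standard basis vector. Since $\pi e$ pairs integrally with $P$, we have $d\,\pi e\in P$. Likewise $d'(e-\pi e)\in P'$. Thus $d\,\pi e$ and $d'\pi e$ both lie in $\Z^N$, and so does $\pi e$. The equation $1=|\pi e|^2+|e-\pi e|^2$ now forces $\pi e=e$ or $\pi e=0$. Hence $P\otimes\Q$ is spanned by standard basis vectors, and $P$ lies in their integral span.
\end{proof}

The appendix proves the following lemma, which supplies lattices that violate this conclusion.

\begin{lemma}\label{lattice}
Let $n\ge5$. Let $\Lambda$ be a positive definite integral lattice of rank $2$ and determinant $n$ with no vector of square $1$. For $k\ge1$ and $j\ge0$, the lattice $(\Lambda\oplus A_{n-1})^k\oplus\Z^j$ does not embed in the standard lattice of the same rank.
\end{lemma}

\begin{theorem}\label{independence}
Let $\{K_p\}$ be a family of fillable knots, indexed by a set of primes $p\ge5$, with $\det K_p=p^2$. Suppose that each $\Sigma(K_p)$ has a positive filling with lattice $\Lambda_p\oplus A_{p-1}\oplus\Z^{j_p}$, where $\Lambda_p$ is as in Lemma~\ref{lattice} with $n=p$. If a finite sum $\#_q\, n_qK_q$ is concordant to $K''$, then every $p$ with $n_p\ne0$ divides $\det K''$.
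\end{theorem}

\begin{proof}
Suppose that $n_p\neq0$ and $p\nmid\det K''$. Negating the relation if necessary, assume that $n_p>0$. Apply Theorem~\ref{obstruction} with $K=n_pK_p$, with $K'$ the sum of the remaining terms, and with $X$ the boundary connected sum of $n_p$ copies of the given filling. The resulting embedding contradicts Lemma~\ref{lattice}.
\end{proof}

\section{The knots $K_p$}\label{sectionknots}

A twist of weight $0$ can only lower the diagonal entries of a Seifert matrix. The next lemma shows that a pair of twists of weight $1$ can also raise them.

\begin{lemma}\label{lantern}
Let $L$ bound a genus $g$ Seifert surface $F$ with Seifert matrix $V$, and let $u,v\in\Z^{2g}$ be column vectors.
\begin{enumerate}
\item One twist of weight $0$ changes $L$ into a knot with Seifert matrix $V-uu^t$.
\item If $v-u$ is primitive, two twists of weight $1$ change $L$ into a knot with Seifert matrix $V-uv^t-vu^t$.
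\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Z^{2g}$ with $H^1(F)$ using the dual basis. Call an oriented disk $D\subset S^3$ {\it adapted} if it is transverse to $F$ and meets it in proper arcs of $F$ that lie in the interior of $D$. Intersection with $D$ defines a class $[D]\in H^1(F)$. Since $\partial D$ misses $F$, the twist along $D$ has weight $0$ and carries $F$ to a Seifert surface for the new knot. It lowers the linking number of curves $a$ and $b$ by $(a\cdot D)(b\cdot D)$, so it subtracts $[D][D]^t$ from $V$. The inverse twist adds $[D][D]^t$.

Write $F$ as a disk with $2g$ bands. A small disk cutting across one band is adapted, and the classes of these disks form a basis of $H^1(F)$. Any class is therefore represented by an adapted disk: take disjoint, suitably oriented copies of the small disks and join them by strips that miss $F$. This proves (1).

For (2), choose the bands so that $v-u$ is the class of the small disk $A$ across the first band. This is possible because the diffeomorphisms of $F$ realize the whole symplectic group of $H^1(F)$, which acts transitively on primitive vectors. Construct an adapted disk $B$ of class $u$ that is disjoint from $A$. Join $A$ to $B$ by a strip to obtain an adapted disk $E$ of class $v$.

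In a thin product neighborhood $E\times[0,1]$, the knot $L$ is a trivial braid. View it as having three strands: the two through $A$, and one thick strand made up of all those through $B$. For a subdisk $D\subset E$, let $\tau_D$ be the full left-handed twist on the strands through $D$. The lantern relation \cite[Proposition 5.1]{fm} is the equality of pure braids
$$\tau_A\,\tau_{D_1}\tau_{D_2}=\tau_E\,\tau_B,$$
where $D_1$ and $D_2$ are suitable subdisks of $E$, each containing $B$ and exactly one of the two points of $L\cap A$. (This is the $3$--braid identity $\sigma_1^2\cdot\sigma_2^2\cdot\sigma_2^{-1}\sigma_1^2\sigma_2=(\sigma_1\sigma_2)^3$, with the $\sigma_i$ left-handed. The factor $\tau_B$ appears because the thick strand is twisted about itself twice on the left and only once in $\tau_E$.)

Insert the braid
$$\tau_{D_1}\tau_{D_2}=\tau_A^{-1}\tau_E\,\tau_B$$
into $L$, with successive factors at successive levels of $E\times[0,1]$. Since $L\cdot B=0$, the left side consists of two twists of weight $1$. The right side uses only adapted disks, so the new knot has Seifert matrix
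\[V+(v-u)(v-u)^t-vv^t-uu^t=V-uv^t-vu^t.\qedhere\]
\end{proof}

\begin{prop}\label{J}
The right-handed torus knot $T_{2,2g+1}$ can be changed into a knot $J$ with trivial Alexander polynomial by $2g$ twists of weight $1$ and $g$ twists of weight $0$.
\end{prop}

\begin{proof}
The usual $2g\times 2g$ Seifert matrix of $T_{2,2g+1}$ has $-1$ on the diagonal, $1$ just above the diagonal, and $0$ elsewhere. For each odd $i<2g$, apply Lemma~\ref{lantern}(2) with $u=e_i$ and $v=e_{i+1}-e_i$, and then Lemma~\ref{lantern}(1) with $u=e_i$. Note that $v-u=e_{i+1}-2e_i$ is primitive. These two steps affect only the diagonal block in rows $i$ and $i+1$, which changes as follows:
$$\begin{pmatrix}-1&1\\0&-1\end{pmatrix}\longrightarrow\begin{pmatrix}1&0\\-1&-1\end{pmatrix}\longrightarrow\begin{pmatrix}0&0\\-1&-1\end{pmatrix}.$$
Let $V_g$ be the final matrix. The first row of $V_g-xV_g^t$ is $(0,x,0,\dots,0)$, and its first column is $(0,-1,0,\dots,0)^t$. Deleting the first two rows and columns leaves $V_{g-1}-xV_{g-1}^t$. By induction, $\det(V_g-xV_g^t)=x^g$.
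\end{proof}

Now let $p=8g+3$ be prime, with $g\ge1$. Put $T=T_{2,2g+1}$ and $C=T\cs-J$, where $J$ is given by Proposition~\ref{J}. Writing $c_p(L)$ for the $(2,p)$--cable of $L$, define
$$K_p=c_p(T)\cs-c_p(C).$$

\begin{prop}\label{topslice}
Each $K_p$ represents an element of $\calc_T$.
\end{prop}

\begin{proof}
By Freedman's theorem $J$ is topologically slice, so there is a locally flat concordance from $T$ to $C$. It has a product neighborhood \cite[Section 9.3]{fq}. Cabling inside that neighborhood gives a locally flat concordance from $c_p(T)$ to $c_p(C)$.
\end{proof}

\begin{prop}\label{cover}
We have $\Sigma(K_p)=Y\cs-Y'$, where $Y=S^3_p(T\cs T)$ and $Y'=S^3_p(C\cs C^r)$. In particular, $\det K_p=p^2$.
\end{prop}

\begin{proof}
The knot $c_p(L)$ bounds a M\"obius band with core $L$ and $p$ half twists. Applied to this surface, the algorithm of Akbulut and Kirby~\cite{ak} gives the standard formula $\Sigma(c_p(L))=S^3_p(L\cs L^r)$. Finally, $T^r=T$.
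\end{proof}

\section{Computing fillings of $\Sigma(K_p)$}\label{sectioncompute}

We need positive fillings of the four manifolds $\pm Y$ and $\pm Y'$. Three of them come directly from the preceding sections.

\begin{prop}\label{three}
The manifolds $Y'$, $-Y$, and $-Y'$ have positive fillings. The filling of $-Y'$ can be chosen to have lattice $A_{p-1}\oplus\Z^{2g}$.
\end{prop}

\begin{proof}
For $Y'$, take $X_p(C\cs C^r)$.

A twist on the two strands of $T_{2,2i+1}$ has weight $2$ and yields $T_{2,2i-1}$. Hence $2g$ twists of weight $2$ unknot $T\cs T$. Add three twists along meridians. The squares of the weights sum to $8g+3=p$, so Lemma~\ref{twistfill} gives a positive filling of $-Y$.

Applying Proposition~\ref{J} to both torus knot summands changes $C\cs C^r$ into the slice knot $(J\cs-J)\cs(J\cs-J)^r$. This takes $4g$ twists of weight $1$ and $2g$ of weight $0$. Add $p-4g$ twists along meridians. The vector of weights now has $p$ ones and $2g$ zeros, so Lemma~\ref{twistfill} gives a positive filling of $-Y'$ with lattice $A_{p-1}\oplus\Z^{2g}$.
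\end{proof}

The fourth is the exterior of an algebraic curve.

\begin{prop}\label{fourth}
The manifold $Y$ has a positive filling whose lattice $\Lambda_p$ has rank $2$, determinant $p$, and no vector of square $1$.
\end{prop}

\begin{proof}
Put $b=2g+1$, so that $p=4b-1$. Consider the map
$$\CP^1\to\CP^1\times\CP^1,\qquad s\mapsto(s^2,s^b).$$
It is injective because $b$ is odd. Its image is smooth except at the points given by $s=0$ and $s=\infty$, and each of these has link $T_{2,b}=T$. Blow up one smooth point of the image. Let $M$ be the resulting complex surface and $\Gamma\subset M$ the proper transform. If $f_1,f_2$ are the classes of the two factors and $e$ is the exceptional class, then
$$\xi=[\Gamma]=2f_1+bf_2-e,\qquad \xi\cdot\xi=4b-1=p.$$

Join small balls about the two singular points by a thin neighborhood of an arc in $\Gamma$. The result is a $4$--ball whose boundary meets $\Gamma$ in $T\cs T$. The rest of $\Gamma$ is a smooth disk, and its neighborhood is a $2$--handle with framing $\xi\cdot\xi$. Thus $X_p(T\cs T)$ embeds in $M$, carrying the class $\xi$. By Lemma~\ref{complement}, its exterior with the reversed orientation has boundary $Y$. The lattice $\Lambda_p$ of this manifold is $\xi^\perp$ with the form negated.

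The elements of $\xi^\perp$ are the classes $\alpha f_1+\beta f_2-(b\alpha+2\beta)e$ with $\alpha,\beta\in\Z$. The quadratic form of $\Lambda_p$ is therefore
$$(b\alpha+2\beta)^2-2\alpha\beta=\tfrac14\big((2b-1)\alpha+4\beta\big)^2+\tfrac p4\,\alpha^2.$$
It is positive definite, with determinant $4b^2-(2b-1)^2=p$. Its value is at least $p/4>1$ if $\alpha\ne0$, and is $4\beta^2$ if $\alpha=0$. So it never takes the value $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By Propositions~\ref{cover}, \ref{three}, and~\ref{fourth}, each $K_p$ is fillable with determinant $p^2$, and $\Sigma(K_p)=Y\cs-Y'$ has a positive filling with lattice $\Lambda_p\oplus A_{p-1}\oplus\Z^{2g}$. Theorem~\ref{independence} then shows that no nontrivial linear combination of the $K_p$ is concordant to a knot of determinant one.

Knots with trivial Alexander polynomial are closed under connected sums and inverses, so every class in $\calc_\Delta$ contains a knot of determinant one. The $K_p$, which lie in $\calc_T$ by Proposition~\ref{topslice}, are therefore linearly independent in $\calc_T/\calc_\Delta$. There are infinitely many primes congruent to $3$ modulo $8$, and the theorem follows.
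\end{proof}

\appendix
\section{Embeddings of $(\Lambda\oplus A_{n-1})^k$}

\begin{proof}[Proof of Lemma~\ref{lattice}]
An embedding sends the generators of $\Z^j$ to standard basis vectors, up to sign. Discarding these, we may suppose that $(\Lambda\oplus A_{n-1})^k\subset\Z^{k(n+1)}$.

The lattice $A_{n-1}^k$ has a basis of vectors of square $2$, indexed by the vertices of $k$ disjoint paths with $n-1\ge4$ vertices each. Adjacent vectors have product $-1$, and other distinct pairs are orthogonal. In $\Z^{k(n+1)}$ each of these vectors has the form $\pm e_a\pm e_b$. The supports of adjacent vectors share exactly one coordinate, while the supports of orthogonal vectors are disjoint or equal.

Two vectors with equal support are congruent modulo $2$, and so have the same neighbors in the graph. In a disjoint union of paths with at least four vertices each, distinct vertices never have the same set of neighbors. Hence orthogonal basis vectors have disjoint supports. It follows that, after permuting coordinates and changing their signs, each path is
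$$e_{m+1}-e_{m+2},\quad e_{m+2}-e_{m+3},\quad\dots,\quad e_{m+n-1}-e_{m+n}$$
on its own block of $n$ coordinates.

The orthogonal complement $R$ of $A_{n-1}^k$ thus has an orthogonal basis consisting of the $k$ block sums $e_{m+1}+\dots+e_{m+n}$ and the $k$ unused standard basis vectors. It has rank $2k$ and determinant $n^k$. Its sublattice $\Lambda^k$ has the same rank and determinant, so $\Lambda^k=R$. But $R$ contains a vector of square $1$, and $\Lambda^k$ does not.
\end{proof}

\end{document}
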